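\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\om}{\omega}
\newcommand{\vr}{\varphi}
\newcommand{\te}{\theta}
\newcommand{\HZ}{\operatorname{HZ}}
\newcommand{\GG}{\overline{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\title[Hofer-Zehnder capacity and circle actions]{Hofer-Zehnder capacity and
circle actions:\\ a short proof of Macarini's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Macarini's bound for the Hofer-Zehnder semicapacity
of an open subset of a geometrically bounded symplectic manifold carrying a
Hamiltonian circle action of order greater than two. The proof consists of one
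explicit symplectic embedding and the equations of motion of one product
Hamiltonian. It uses no symplectic reduction, and the action need not be free.

We also show, by an example in $T^*T^2$, that the homotopy classes in the
theorem must be taken in the ambient manifold and not in the domain of the
action.
\end{abstract}

\maketitle

\section{Introduction}

Many existence theorems for periodic orbits of Hamiltonian systems express a
single principle: a Hamiltonian that is large in comparison with its support
has a fast periodic orbit. H. Hofer and E. Zehnder \cite{HZ} turned this
principle into a symplectic invariant. L. Macarini \cite{Mac1} refined their
invariant to keep track of the homotopy class of the orbit, and bounded it in
the presence of a Hamiltonian circle action. The purpose of this note is to
prove his bound by a direct argument of about one page.

Let us begin with the definitions. We write $S^1=\R/2\pi\Z$,
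$i_{X_F}\om=dF$ and $\|F\|=\sup F-\inf F$. A periodic orbit of period $T$ is a
solution defined on $\R/T\Z$, where $T$ need not be the minimal period.

\begin{definition}
Let $(M,\om)$ be a symplectic manifold and $G\subset\pi_1(M)$ a normal
subgroup. A smooth function $F\geq0$ on $M$ is {\it pre-admissible} if it has
compact support and equals its maximum on a nonempty open set. It is {\it
$G$-admissible} if, in addition, $X_F$ has no nonconstant periodic orbit of
period at most $1$ with homotopy class in $G$. The {\it Hofer-Zehnder
$G$-semicapacity} is
$$ c^G_{\HZ}(M,\om)=\sup\{\max F;\ F\text{ is $G$-admissible}\}. $$
\end{definition}

The functions used in \cite{HZ,Mac1} are $\max F-F$, which gives the same
number. We write $c^0_{\HZ}$ when $G$ is trivial.

\begin{definition}
The manifold $(M,\om)$ is {\it geometrically bounded} if it has an almost
complex structure $J$ and a complete Riemannian metric, with sectional
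curvature bounded above and positive injectivity radius, such that
$\om(v,Jv)\geq c_1|v|^2$ and $|\om(v,w)|\leq c_2|v||w|$ for some constants
$c_1,c_2>0$. Its {\it index of rationality} $m(M,\om)$ is the infimum of the
positive values of $\om$ on $\pi_2(M)$, and is $\infty$ if there are none.
\end{definition}

The only analytic result that we need is the area-capacity inequality, which is
also the starting point of \cite{Mac1}. It is due to Hofer and Viterbo for
closed manifolds and to G. Lu in general.

\begin{theorem}[Hofer-Viterbo \cite{HV}, Lu {\cite[Theorem C]{Lu}}]
\label{thmHV}
Let $(M,\om)$ be geometrically bounded and let $D\subset(\C,\om_0)$ be an open
disk of area $A\leq m(M,\om)$. Then
$$ c^0_{\HZ}(M\times D,\om\oplus\om_0)\leq A. $$
\end{theorem}

When $M$ is closed this holds for every $A$. Indeed, M. Usher's
energy-capacity inequality applies to $M\times\C$; see Theorem 1.1 of
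\cite{Ush} and the discussion that follows it.

Now let $j:N\hookrightarrow M$ be a connected open subset with a circle action
$\vr$. The orbits of $\vr$ define a central element $\alpha\in\pi_1(N)$,
compatibly with changes of base point.

\begin{definition}
The {\it order} $n_\vr\leq\infty$ of the action is the order of $j_*\alpha$ in
$\pi_1(M)$. We denote by $G_\vr\subset\pi_1(N)$ the subgroup generated by
$\alpha$, and we put $\GG_\vr=G_\vr\cdot\ker j_*$. Thus $\GG_\vr$ consists of
the loops in $N$ that are homotopic in $M$ to a multiple of an orbit.
\end{definition}

We can now state Macarini's theorem \cite[Theorem 1.1]{Mac1}.

\begin{theorem}
\label{thmA}
Let $(M,\om)$ be geometrically bounded and let $N\subset M$ be a connected open
subset with a circle action $\vr$ of period $2\pi$ and order $n_\vr>2$,
generated by a Hamiltonian $H_1:N\to\R$. Let $i:U\hookrightarrow N$ be an open
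subset on which $H_1$ is bounded, and put
$$ C=2\pi\|H_1|_U\|\bigg(1+\frac{2}{n_\vr-2}\bigg). $$
If $m(M,\om)>C$, or if $M$ is closed, then
$$ c_{\HZ}^{i_*^{-1}\GG_\vr}(U,\om)\leq C. $$
\end{theorem}

The bound $C$ is that of \cite{Mac1}. We do not require the action to be free
or $U$ to have compact closure, and for closed $M$ there is no rationality
assumption. On two further points the statement printed in \cite{Mac1} says
more than its proof gives, and we have corrected it.

\begin{remarks}\hfill
\begin{itemize}
\item The rationality hypothesis is printed there as $m(M,\om)>C/2\pi$.
However, the proof applies Theorem \ref{thmHV} to a disk of area greater than
$C$, and so it needs $m(M,\om)>C$. The factor $2\pi$ does appear in the sequel
\cite[Section 3]{Mac2}. The discrepancy has no effect if $M$ is closed or if
$\om$ vanishes on $\pi_2(M)$. For open manifolds with $C/2\pi<m(M,\om)\leq C$
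we make no claim: both proofs would need Theorem \ref{thmHV} for larger disks.

\item The conclusion is printed there with $G_\vr$ in place of $\GG_\vr$. The
two groups agree when $j_*$ is injective, for instance when $N=M$, and this is
the setting of the applications in \cite{Mac1}. In general, Theorem
\ref{thmHV} only controls homotopy classes in $M$.
\end{itemize}
\end{remarks}

The second correction cannot be avoided, because the statement with $G_\vr$ is
false:

\begin{theorem}
\label{thmB}
There are a connected open subset $N\subset T^*T^2$, with a free Hamiltonian
circle action $\vr$ of infinite order, and an open subset
$i:U\hookrightarrow N$ with compact closure in $N$, such that
$$ c_{\HZ}^{i_*^{-1}G_\vr}(U,\om)=\infty. $$
\end{theorem}

Let us compare our proof of Theorem \ref{thmA} with the earlier ones. Macarini
\cite{Mac1,Mac2} realizes $N$ as a Marsden-Weinstein quotient of
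$N\times T^*S^1$ and lifts the Hamiltonian to an invariant one. He passes to
$M\times D$ by the Dacorogna-Moser theorem, and then shows, by a gradient
estimate in an auxiliary metric, that the orbit given by Theorem \ref{thmHV}
does not collapse in the quotient. A different proof was found by K. Irie
\cite{Iri} when $M$ is aspherical and either closed or convex. It gives the
better bound $2\pi\|H_1|_U\|$ for all $n_\vr\geq2$, but it rests on
Floer-theoretic action selectors and does not cover Theorem \ref{thmA}.

The idea here is to take no quotient at all. The action embeds the product of
$U$ with an annulus directly into $M\times D$. On this product we use a
Hamiltonian of the form $\beta(\mu)F(x)$, whose equations of motion separate.
All that remains is to observe that a fast orbit turns fewer than $n_\vr$ times
around the annulus. The two formulas are not new. The embedding is the map of
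\cite[Lemma 2.2]{Mac1} followed by polar coordinates, and is akin to the
wrapping construction of Lalonde and McDuff \cite{LM}. The Hamiltonian is
Macarini's lift, read in the domain of that map. Our contribution is that,
when one works in this domain throughout, the diagonal action, the reduction,
the Dacorogna-Moser theorem and the metric estimate all become unnecessary.

\section{Proof of Theorem \ref{thmA}}

The proof has three short steps.

\subsection{A symplectic embedding into $M\times\C$.}
Give $N\times S^1\times\R$ the coordinates $(x,\te,\mu)$ and the symplectic
form $\om+d\te\wedge d\mu$.

\begin{lemma}
\label{embedding}
The map
$$ \psi(x,\te,\mu)=\Big(\vr_\te(x),\ \sqrt{2(\mu-H_1(x))}\,e^{-i\te}\Big) $$
is a symplectic embedding of $\{\mu>H_1(x)\}$ into
$(M\times\C,\om\oplus\om_0)$.
\end{lemma}

\begin{proof}
Each $\vr_\te$ preserves $\om$ and $H_1$, and
$\partial_\te\vr_\te=X_{H_1}\circ\vr_\te$. Hence the first component of $\psi$
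pulls $\om$ back to $\om+d\te\wedge dH_1$. The second pulls $\om_0$ back to
$d\te\wedge d(\mu-H_1)$. The sum is $\om+d\te\wedge d\mu$, so $\psi$ is a local
symplectomorphism. It is injective, because the second component determines
$\te$ and $\mu-H_1(x)$, and then the first determines $x$.
\end{proof}

\subsection{Construction of a pre-admissible Hamiltonian on $M\times D$.}
Write $n=n_\vr$ and $h=\|H_1|_U\|$, with $1/n=0$ if $n=\infty$. Adding a
constant to $H_1$, we may assume that $-h\leq H_1\leq0$ on $U$.

Suppose that some $i_*^{-1}\GG_\vr$-admissible function $F$ on $U$ has
$c:=\max F>C$. If $M$ is not closed, we may also assume that $c\leq m(M,\om)$,
since multiplying $F$ by a constant in $(0,1]$ preserves admissibility. The
inequality $c>C$ says precisely that $c>2\pi h+2c/n$. We can therefore choose
$b$ such that
$$ b>\frac{c}{\pi n}\qquad\text{and}\qquad A:=2\pi(h+b)<c. $$
By the first inequality, there is a smooth function $\beta:(0,b)\to[0,1]$ with
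compact support, equal to $1$ near $b/2$, such that
\begin{equation}
\label{slope}
c\,|\beta'|<2\pi n.
\end{equation}
Define
$$ K(x,\te,\mu)=\beta(\mu)F(x)\qquad\text{on }W=U\times S^1\times(0,b). $$
On $W$ we have $0<\mu-H_1(x)<h+b$. By Lemma \ref{embedding}, $\psi$ embeds $W$
as an open subset of $M\times D$, where $D$ is the disk of area $A$ centered at
the origin. The function $K\circ\psi^{-1}$, extended by zero, is pre-admissible
on $M\times D$, and its maximum is $c>A$. By Theorem \ref{thmHV}, or its
version for closed $M$, it has a nonconstant contractible periodic orbit
$\gamma$ of period $T\leq1$.

\subsection{Triviality of the orbit $\gamma$.}
Being nonconstant, $\gamma$ lies in $\psi(W)$. So
$\gamma(t)=\psi(x(t),\te(t),\mu(t))$ for a $T$-periodic solution of Hamilton's
equations for $K$,
$$ \dot x=\beta(\mu)X_F(x),\qquad\dot\te=\beta'(\mu)F(x),\qquad\dot\mu=0. $$
Thus $\mu$, $F(x)$ and $\dot\te$ are constant. Let $k=T\dot\te/2\pi\in\Z$ be
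the number of turns made by $\te$. By \eqref{slope}, $|k|<n$.

In $N\times S^1$, the loop $(x(t),\te(t))$ is freely homotopic to the loop
$(x(t),0)$ followed by $k$ turns around $\{x(0)\}\times S^1$. Hence the first
component $\vr_{\te(t)}(x(t))$ of $\gamma$ is freely homotopic to a loop in the
class $[x]\alpha^k$. Since $\gamma$ is contractible,
\begin{equation}
\label{class}
j_*\big([x]\alpha^k\big)=1,
\end{equation}
and in particular $[x]\in\GG_\vr$.

If $x$ were nonconstant, then $\beta(\mu)>0$, and $x(t/\beta(\mu))$ would be a
nonconstant periodic orbit of $X_F$ of period $\beta(\mu)T\leq1$ with class in
$\GG_\vr$. The admissibility of $F$ excludes this. So $x$ is constant, and
\eqref{class} becomes $(j_*\alpha)^k=1$. As $|k|<n$, it follows that $k=0$,
that is, $\dot\te=0$. Then $\gamma$ is constant. This contradiction proves
Theorem \ref{thmA}. \qed

\section{Proof of Theorem \ref{thmB}}

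This section is independent of the previous one. We will remove from $T^*T^2$
an invariant torus that links a Lagrangian torus $L$. The removed torus is not
Lagrangian; the flexibility of such submanifolds is familiar from \cite{Pol}.
The use of a flat Lagrangian torus whose fundamental group injects goes back to
\cite{LP}; see also \cite{FS}.

Let $M=T^*T^2$, with $\om=dq_1\wedge dp_1+dq_2\wedge dp_2$ and
$q_1,q_2\in S^1$. This manifold is geometrically bounded and $m(M,\om)=\infty$.
The Hamiltonian $H_1=p_2$ generates the translations in $q_2$, which form a
free circle action $\vr$ of infinite order. For $(v,u)\in S^1\times\R$ put
$$ R(v,u)=(2+\sin v)\,u-\tfrac18\sin2v. $$
Its partial derivative $R_v(v,u)=u\cos v-\frac14\cos2v$ satisfies
\begin{equation}
\label{quarter}
R_v\big(v,\tfrac12\cos v\big)=\tfrac14.
\end{equation}
Define $f:M\to\C$ and $N\subset M$ by
$$ f=p_1+i\Big(p_2-R\big(q_1,\tfrac12\cos q_1\big)\Big),\qquad
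N=\{f\neq0\}. $$
The set $N$ is invariant under $\vr$. It is connected, because $(q_1,q_2,f)$
identifies it with $T^2\times(\C\setminus\{0\})$. The map
$$ \chi=(q_1,\arg f):N\to T^2 $$
is constant on the orbits of $\vr$, so $\chi_*$ vanishes on $G_\vr$.

\begin{lemma}
\label{torus}
The formulas
$$ q_1=v,\qquad q_2=\frac{\cos s}{2+\sin v},\qquad
p_1=\frac{\cos s}{2+\sin v}\,R_v(v,\sin s),\qquad p_2=R(v,\sin s), $$
with $(v,s)\in T^2$, define an embedded Lagrangian torus $L\subset N$, and
$\chi|_L$ induces an isomorphism of fundamental groups.
\end{lemma}

\begin{proof}
Since $|q_2|\leq1<\pi$ on $L$, we may treat $q_2$ as a real coordinate near
$L$. The coordinate $q_1$ recovers $v$, and then $(q_2,p_2)$ recovers
$(\cos s,\sin s)$ smoothly. So $L$ is embedded. The primitive
$q_2\,dp_2-p_1\,dq_1$ of $\om$ restricts to the closed form $\cos^2\!s\,ds$, so
$L$ is Lagrangian.

On $L$ we have
$$ \operatorname{Im}f=(2+\sin v)\big(\sin s-\tfrac12\cos v\big). $$
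For fixed $v$, this function of $s$ has exactly two zeros. It is increasing at
the one with $\cos s>0$ and decreasing at the one with $\cos s<0$. At both
zeros, \eqref{quarter} gives
$$ \operatorname{Re}f=\frac{\cos s}{4(2+\sin v)}\neq0. $$
Hence $L\subset N$, and $f$ winds once around the origin along each circle
$v=\text{const}$. As $q_1=v$, the matrix of $(\chi|_L)_*$ is triangular with
ones on the diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Weinstein's neighborhood theorem, $L$ has a neighborhood $U$, with compact
closure in $N$, that is symplectomorphic to
$T^2\times B^2(\epsilon)\subset T^*T^2$ with $L$ as the zero section. By Lemma
\ref{torus}, $\chi_*i_*$ is injective on $\pi_1(U)$. Since $\chi_*$ vanishes on
$G_\vr$, the group $i_*^{-1}G_\vr$ is trivial.

A Hamiltonian on $T^2\times B^2(\epsilon)$ that depends only on the second
factor has a linear flow on each torus $T^2\times\{p\}$. None of its
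nonconstant periodic orbits is contractible in $U$. So every pre-admissible
function of this kind is $i_*^{-1}G_\vr$-admissible, however large its maximum.
\end{proof}

\begin{remark}
If Theorem \ref{thmHV} held for this manifold $N$, the argument of Section 2
with $M=N$ would contradict Theorem \ref{thmB}. So geometric boundedness cannot
be dropped from Theorem \ref{thmHV}. The example is also at odds with the
energy-capacity inequality for arbitrary open manifolds, as stated in
\cite[Theorem 1.1]{LM}. In the universal cover of $N$, the set $U$ lifts to
$\R^2\times B^2(\epsilon)$, which contains balls of every capacity and is
displaced by the flow of $p_2$, a function that is bounded on it. No result of
that generality is used in this note.
\end{remark}

\end{document}
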